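\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\numberwithin{equation}{thm}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\m{\mathfrak m}
\def\edim{\mathrm{v}}

\begin{document}

\title[Non-vanishing of certain Ext modules]{A short proof of the non-vanishing of certain Ext modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a one-dimensional Noetherian local ring and $Q$ a parameter ideal. Goto, Hayasaka and Takahashi proved that $\Ext^1_R(R/Q,R)\ne(0)$ when $R$ has embedding dimension at most $4$ and $\m^2H^0_\m(R)=(0)$. We derive their theorem from two estimates for the length of the ideal $(0):Q$. The argument is elementary, involves no choice of generators for $\m$, and requires only that $\m^2$ annihilate $(0):Q$. We also give a short verification that the bound $4$ is sharp.
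\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In what follows $(R,\m,k)$ is a Noetherian local ring of dimension $d$, and $\edim(R)=\dim_k\m/\m^2$ is its embedding dimension. This note concerns two questions studied by Goto, Hayasaka and Takahashi \cite{GHT}.

\begin{ques}\label{q1}
Is $\Ext^d_R(M,R)$ non-zero for each non-zero $R$-module $M$ of finite length?
\end{ques}

They were led to it by a conjecture from \cite{T}, which predicts that only Cohen-Macaulay local rings have non-zero modules of finite length and finite G-dimension. A positive answer to Question \ref{q1} would have implied that conjecture. The first case to test is this one.

\begin{ques}\label{q2}
When $d=1$, is $\Ext^1_R(R/Q,R)$ non-zero for each parameter ideal $Q$?
\end{ques}

The two theorems below are due to them \cite[Theorems 1.3 and 1.4, Section 5]{GHT}. The first answers both questions in the negative. The second is their main theorem.

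\begin{thm}\label{counter}
In each dimension $d\ge1$, some Noetherian local ring $R$ has a parameter ideal $Q$ with $\Ext^d_R(R/Q,R)=(0)$. For $d=1$ one can arrange that $\m^2H^0_\m(R)=(0)$ and that $\edim(R)$ is any prescribed integer $v\ge5$.
\end{thm}

\begin{thm}\label{main}
If $d=1$, $\m^2H^0_\m(R)=(0)$ and $\edim(R)\le4$, then every parameter ideal $Q$ of $R$ satisfies $\Ext^1_R(R/Q,R)\ne(0)$.
\end{thm}

Our aim is a short proof of Theorem \ref{main}. The only earlier proof we know is the original one. It first excludes several special situations \cite[Propositions 2.3 and 2.6]{GHT}. It then chooses generators $a,x_1,\dots,x_n$ of $\m$ adapted to $Q=(a)$ and to $I=(0):Q$, writes $x_ix_j=a\delta_{ij}$, and reaches, through four claims, a system of linear equations in which the numbers of equations and unknowns can be compared.

We compute the length of $I$ instead. Put $W=H^0_\m(R)$. The modules $I$ and $W/(W\cap Q)$ always have the same length. If the Ext module vanishes, then $W/(W\cap Q)$ embeds in $\Hom_k(I/\m I,\m I)$, which forces this length to be at least $4$. It is also a quotient of a proper subspace of $\m/\m^2$, so $\edim(R)\ge5$. No special situation needs separate treatment, and the same argument gives the more detailed \cite[Theorem 3.1]{GHT} under a weaker hypothesis.

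The ingredients have precedents. Our inequality $p+q\le pq$ is a coordinate-free counterpart of the count in Claims 2 and 4 of \cite[Section 3]{GHT}. Letting ring elements act as linear maps from the top of a faithful module to its socle is a classical device, used by Gulliksen \cite{G} and developed by Bergman \cite{B}. The equality of lengths is standard in multiplicity theory. The simplification comes from combining the last two, and the proof of Theorem \ref{main} quotes no result from these papers.

Section 2 contains the one lemma we need, and Section 3 the proof of Theorem \ref{main}. Section 4 proves Theorem \ref{counter} by describing some of the rings of \cite{GHT} through a multiplication table.

\section{Preliminaries}

In this section and the next, $d=1$ and $Q=(a)$ is a parameter ideal of $R$. We write
$$
I=(0):Q,\qquad W=H^0_\m(R),
$$
and use $\ell(-)$ and $\mu(-)$ for the length and the minimal number of generators of an $R$-module. The ideal $W$ has finite length, whereas $R$ and $\m$ do not. Hence $W\subsetneq\m$.

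\begin{lem}\label{lem}
The following hold.
\begin{enumerate}
\item[{\rm (1)}] $\Ext^1_R(R/Q,R)\cong((0):I)/Q$.
\item[{\rm (2)}] $I\subseteq W$ and $\ell(I)=\ell(W/(W\cap Q))$.
\end{enumerate}
\end{lem}

Part (1) is \cite[Lemma 2.1]{GHT}; we include its proof.

\begin{proof}
(1) Apply $\Hom_R(-,R)$ to the exact sequence $0\to R/I\xrightarrow{a}R\to R/Q\to0$. This presents $\Ext^1_R(R/Q,R)$ as the cokernel of $R\xrightarrow{a}\Hom_R(R/I,R)=(0):I$.

(2) As $Q$ is $\m$-primary, $W$ consists of the elements killed by a power of $a$. So $I\subseteq W$, and $ax\in W$ implies $x\in W$, that is, $W\cap Q=aW$. Thus $I$ and $W/(W\cap Q)$ are the kernel and the cokernel of the endomorphism $a$ of $W$. Their lengths agree because $\ell(W)<\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We keep the notation of Section 2 and prove a slightly stronger statement.

\begin{thm}\label{strong}
Assume that $\m^2I=(0)$. Then each of the following conditions implies $\Ext^1_R(R/Q,R)\ne(0)$.
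\begin{enumerate}
\item[{\rm (1)}] $\edim(R)\le4$.
\item[{\rm (2)}] $\mu(W)\le3$.
\item[{\rm (3)}] $\mu(I)\le1$.
\item[{\rm (4)}] $\edim(R/I)\le2$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that $\Ext^1_R(R/Q,R)=(0)$, so that $(0):I=Q$ by Lemma \ref{lem}(1). Then $I\ne(0)$ and $\m^2\subseteq Q$. Let $p$ and $q$ be the dimensions of the $k$-vector spaces $I/\m I$ and $\m I$. Lemma \ref{lem}(2) reads
$$
\ell(W/(W\cap Q))=p+q.
$$

Since $W\subseteq\m$, multiplication by an element of $W$ sends $I$ into $\m I$ and kills $\m I$. This defines an $R$-linear map
$$
W\longrightarrow\Hom_k(I/\m I,\m I)
$$
with kernel $W\cap((0):I)=W\cap Q$. Hence $0<p+q\le pq$, and so
\begin{equation}\label{lower}
p\ge2,\qquad q\ge2.
\end{equation}
On the other hand, $W+\m^2\subsetneq\m$ by Nakayama's lemma, because $W\subsetneq\m$. Using $\m^2\subseteq Q$, we get
\begin{equation}\label{upper}
p+q\le\ell(W/(W\cap\m^2))=\ell((W+\m^2)/\m^2)\le\edim(R)-1.
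\end{equation}
Therefore $\edim(R)\ge5$, and (1) fails.

The other conditions fail by the same two estimates. We have $\mu(I)=p\ge2$. Since $\m W\subseteq W\cap\m^2$, we have $\mu(W)\ge p+q\ge4$. Finally, $\edim(R/I)\ge\edim(R)-p\ge q+1\ge3$.
\end{proof}

Because $I\subseteq W$, the condition $\m^2W=(0)$ gives $\m^2I=(0)$ for every $Q$. Case (1) therefore yields Theorem \ref{main}.

\begin{cor}
If $\m^2W=(0)$ and $\edim(R)\le4$, then $\Ext^1_R(R/Q,R)$ is non-zero for all parameter ideals $Q$. \qed
\end{cor}

\begin{rem}
Theorem \ref{strong} contains \cite[Theorem 3.1]{GHT}, where the hypothesis is $\m^2W=(0)$ and condition (2) is $\mu(W)\le1$. For a given $Q$ our hypothesis is strictly weaker. For example, in $R=k[[X,Y]]/(X^2,XY^3)$ with $Q=YR$, the ideal $I=XY^2R$ is killed by $\m$, while $W=XR$ is not killed by $\m^2$.
\end{rem}

\begin{rem}
The link with \cite{G} is as follows. By Lemma \ref{lem}, $\ell(I)=\ell((W+Q)/Q)<\ell(R/Q)$, and $\Ext^1_R(R/Q,R)$ vanishes exactly when $I$ is a faithful $R/Q$-module. Gulliksen proved that, over an Artinian local ring whose socle has length at most $3$, the length of a faithful module is at least that of the ring. Hence $\Ext^1_R(R/Q,R)\ne(0)$ whenever $\ell((Q:\m)/Q)\le3$, with no assumption on $W$ or $I$. This fact is not used elsewhere in the note.
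\end{rem}

\section{Counterexamples}

We turn to Theorem \ref{counter}. The rings below are the completions of those constructed in \cite[Section 5]{GHT} with $l=2$. Defining them by a multiplication table, rather than by generators and relations, makes the ideals we need visible at once.

Fix a field $k$ and an integer $v\ge5$, and put $r=v-3\ge2$ and $A=k[[t]]$. Let $W$ be the $k$-vector space with basis
$$
x,\ y,\ z_1,\dots,z_r,\ w_1,\dots,w_r,
$$
and let $N$ be the span of $w_1,\dots,w_r$. Make $W$ an $A$-module by the rules
$$
tz_i=w_i,\qquad tx=ty=tw_i=0\qquad(1\le i\le r).
$$
Give $W$ the commutative $k$-bilinear product in which
$$
y^2=w_1,\qquad xy=w_2,\qquad xz_i=w_i\qquad(1\le i\le r)
$$
and the remaining products of basis elements are zero. Then $tW=W^2=N$ and $tN=WN=(0)$. So $(uu')u''=0$ and $(tu)u'=0=t(uu')$ for all $u,u',u''\in W$, and the product is associative and $A$-bilinear. Consequently $R=A\oplus W$ is a commutative $A$-algebra under
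$$
(f+u)(g+u')=fg+(fu'+gu+uu')\qquad(f,g\in A,\ u,u'\in W).
$$

\begin{prop}\label{ex}
The ring $R$ is Noetherian and local, with $\dim R=1$, $\edim(R)=v$ and $\m^2H^0_\m(R)=(0)$. The parameter ideal $Q=tR$ satisfies $\Ext^1_R(R/Q,R)=(0)$.
\end{prop}

\begin{proof}
The ring $R$ is module-finite over $A$, and $W$ is a nilpotent ideal of finite length with $R/W=A$. Hence $R$ is Noetherian and local of dimension one, $\m=tA\oplus W$, and $H^0_\m(R)=W$. From the rules above we read off
$$
\m^2=t^2A\oplus N,\qquad Q=tA\oplus N,\qquad I=(0):Q=kx\oplus ky\oplus N.
$$
In particular $\edim(R)=r+3=v$, $\m^2W=(0)$, and $Q$ is a parameter ideal.

By Lemma \ref{lem}(1), it remains to see that each $\varphi\in(0):I$ lies in $Q$. After subtracting an element of $Q$, we may assume that $\varphi=c+\alpha x+\beta y+\sum_i\gamma_iz_i$ with coefficients in $k$. The equation $0=\varphi y=cy+\alpha w_2+\beta w_1$ gives $c=\alpha=\beta=0$. Then $0=\varphi x=\sum_i\gamma_iw_i$ gives $\varphi=0$.
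\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Proposition \ref{ex} settles the case $d=1$. For $d>1$, take $R$ and $Q$ as in that proposition and let $S=R[[T_1,\dots,T_{d-1}]]$. Then $\dim S=d$, and $Q'=(t,T_1,\dots,T_{d-1})$ is a parameter ideal of $S$ with $S/Q'=R/Q$. We use Rees's lemma \cite[Lemma 3.1.16]{BH}: if $T$ is a non-zerodivisor of a ring $B$ and $M$ is a $B$-module with $TM=(0)$, then $\Ext^{i+1}_B(M,B)\cong\Ext^i_{B/TB}(M,B/TB)$ for all $i\ge0$. Applying it $d-1$ times gives
$$
\Ext^d_S(S/Q',S)\cong\Ext^1_R(R/Q,R)=(0).\qedhere
$$
\end{proof}

\begin{rem}
In the ring of Proposition \ref{ex} one has $\m W=\m I=N$. For $v=5$ this gives $\mu(W)=4$, $\mu(I)=2$ and $\edim(R/I)=3$. This single ring therefore shows that all four bounds in Theorem \ref{strong} are sharp.
\end{rem}

\end{document}
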